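\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\IndR}{\Ind_{\mathrm{Roe}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lt}{\mathcal{L}^2}
\newcommand{\eps}{\varepsilon}

\title{Lipschitz-homotopy invariance of the Roe index:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

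\begin{document}
\maketitle

\section*{Introduction}

The signature operator $D_M$ of a complete oriented Riemannian $n$-manifold
has an index in the $K$-theory of the Roe algebra. Let $f:M\to N$ be an
orientation-preserving Lipschitz-homotopy equivalence between manifolds of
bounded geometry, equivariant for a group $\Gamma$ of isometries. The main
theorem of Spessato's thesis \cite{Sp1} is the equality
\begin{equation}\label{main}
f_\star(\IndR(D_M))=\IndR(D_N)\qquad\text{in }K_n(C^*(N)^\Gamma).
\end{equation}
We give a short proof of \eqref{main}, integrally and in all dimensions
(Theorem \ref{thm}). The Lipschitz-homotopy invariance of reduced and
unreduced $L^2$-cohomology is obtained on the way.

There are two difficulties. The pull-back $f^*$ is not bounded on
$L^2$-forms, so it has to be replaced. The replacement must then be used to
make the signature operator of $M\sqcup(-N)$ invertible. In \cite{Sp1}, and
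in its sequel \cite{Sp2} on uniformly continuous equivalences, both steps
follow Hilsum and Skandalis \cite{HS}, as developed by Wahl \cite{Wa} and by
Piazza and Schick \cite{PS}. The first step needs a smooth approximation of
$f$, a submersion from a disc bundle and a Thom form, all with uniform bounds.
The second deforms the intersection form, and with it the scalar product and
the grading, which afterwards have to be brought back.

The other established method is that of Higson and Roe \cite{HR1,HR2}. It
defines a second invariant, the signature of a Hilbert--Poincar\'e complex,
proves its invariance by deforming duality operators, and identifies it with
the index. As input it needs a controlled chain equivalence, which is obtained
from triangulations or from the Hilsum--Skandalis submersion (see \cite{XY}).

Our proof uses none of these constructions. The map $f$, the scalar product
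and the grading are never changed. Here is a description of the two sections.

\subsection*{A bounded pull-back for $L^2$-forms}
We put $T_f=f^*\Phi$, where $\Phi$ is a smoothing function of $d+d^*$. This
way of regularizing a pull-back is not new: Benameur and Roy \cite{BR} use it
for smooth leafwise maps. The point here is that the change of variables
formula gives the exact identity
\begin{equation}
T_f^\dagger\,T_{a\circ f}=\Phi\,T_a ,
\end{equation}
where $\dagger$ is the adjoint for the intersection form. Taking for $a$ the
identity, and then a homotopy inverse of $f$, we find that $T_f^\dagger$ is a
chain homotopy inverse of $T_f$. We never need to prove that $f\mapsto T_f$ is
functorial.

\subsection*{The Roe index}
Let $\tau$ be the chirality operator and $S=T_f+\tau T_f\tau$. The operator
\begin{equation}
\begin{bmatrix} d_M+d_M^* & \eps S\\ \eps S^* & -(d_N+d_N^*)\end{bmatrix}
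\end{equation}
is compatible with the original chirality, and expanding one square shows that
it is invertible for small $\eps>0$. This gives \eqref{main} in both parities
at once. The idea of a small off-diagonal coupling goes back to \cite{HS}. The
closest precedent for the two-sided coupling used here is the cone operator
with which Leichtnam, Lott and Piazza \cite{LLP} make a boundary signature
operator invertible, and we claim no novelty for its form.

No lemma of \cite{Sp1} is used. We quote only standard facts: Rademacher's
theorem, the area formula, elementary degree theory, and the background stated
in Subsections \ref{complex} and \ref{roe}.

\section{A bounded pull-back for $L^2$-forms}

\subsection{Manifolds and maps}

Unless otherwise stated, manifolds are connected, oriented, Riemannian and of
\textbf{bounded geometry}: the injectivity radius is positive, and the
curvature and each of its covariant derivatives are bounded. Such a manifold
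is complete, and its balls of a given radius have uniformly bounded volume.

\begin{defn}
A map $a:X\to Y$ is \textbf{uniformly proper} if, for each $r$, the diameter
of $a^{-1}(B_r(y))$ is bounded independently of $y$. A \textbf{Lipschitz
homotopy} is a Lipschitz map $h:X\times[0,1]\to Y$; we write
$h_t=h(\cdot,t)$. A Lipschitz map $f:M\to N$ is a \textbf{Lipschitz-homotopy
equivalence} if there is a Lipschitz map $g:N\to M$ such that $gf$ and $fg$
are Lipschitz-homotopic to the identities.
\end{defn}

\begin{rem}\label{proper}
The tracks of a Lipschitz homotopy have bounded length. So, for $f$ and $g$ as
above, there is a constant $C$ such that
\[
\dist(x,x')\le C+\dist(gf(x),gf(x'))\le C+C\dist(f(x),f(x')).
\]
Thus $f$, and likewise $g$, is uniformly proper. The homotopies are proper
too, so $\dim M=\dim N$ and $\deg f=\deg g=\pm1$. We say that $f$
\textbf{preserves the orientations} if this degree is $1$.
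\end{rem}

\subsection{Pull-back along Lipschitz maps}

A Lipschitz map $a$ is differentiable almost everywhere. If $\alpha$ is a
smooth form, $a^*\alpha$ is therefore a locally bounded measurable form, and
$|a^*\alpha|\le C\,|\alpha|\circ a$, where $C$ depends only on the Lipschitz
constant and the dimensions. The usual rules remain valid.

\begin{lem}\label{calculus}
Let $X$ and $Y$ be arbitrary Riemannian manifolds and let $\alpha$ be a smooth
form on $Y$.
\begin{enumerate}
\item If $a:X\to Y$ is Lipschitz, then $d(a^*\alpha)=a^*d\alpha$ as
distributions.
\item If $h:X\times[0,1]\to Y$ is Lipschitz and
$I_h\alpha:=\int_0^1\iota_{\partial_t}h^*\alpha\,dt$, then
$h_1^*\alpha-h_0^*\alpha=dI_h\alpha+I_hd\alpha$ as distributions.
\item Let $f:M\to N$ be a proper Lipschitz map of degree $1$ between
$n$-manifolds, and let $a:N\to Y$ be Lipschitz. If $\alpha$ is an $n$-form and
$a^{-1}(\supp\alpha)$ is compact, then
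$\int_M(af)^*\alpha=\int_Na^*\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{1.} The statement is local. In charts, the mollifications of $a$
converge uniformly to $a$, and their derivatives converge boundedly almost
everywhere. So the identity for smooth maps passes to the limit.

\textbf{2.} Extend $h$ to $X\times\mathbb R$ by $h_0$ for $t<0$ and by $h_1$
for $t>1$. Write $h^*\alpha=\beta+dt\wedge\gamma$ and
$h^*d\alpha=\beta'+dt\wedge\gamma'$, with no $dt$ in
$\beta,\gamma,\beta',\gamma'$. Point 1 gives
$\partial_t\beta=d_X\gamma+\gamma'$, and $\gamma,\gamma'$ vanish for
$t\notin[0,1]$. Integrate against a test function of $t$ equal to $1$ near
$[0,1]$.

\textbf{3.} Write $a^*\alpha=w\vol_N$, with $w$ Borel, bounded and compactly
supported, and let $J$ be the signed Jacobian of $f$. We claim that
$(af)^*\alpha=(w\circ f)J\vol_M$ almost everywhere. Consider the points where
$f$ and $af$ are differentiable. If $J(x)=0$, both sides vanish at $x$:
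since $a$ is Lipschitz, the derivative of $af$ kills the kernel of the
derivative of $f$. By the area formula \cite[\S3.2]{Fe}, the preimage of a
null set meets $\{J\ne0\}$ in a null set. Hence $a$ is differentiable at
$f(x)$ for almost every $x$ with $J(x)\ne0$, and there the chain rule proves
the claim. The area formula now gives
\[
\int_M(af)^*\alpha=\int_Nw(y)\sum_{x\in f^{-1}(y)}\sgn J(x)\,dy .
\]
For almost every $y$, the map $f$ has an invertible derivative at every point
of the compact set $f^{-1}(y)$. This set is then finite and $\sgn J(x)$ is the
local degree at $x$, so the sum equals $\deg f=1$.
\end{proof}

\subsection{The $L^2$ de Rham complex}\label{complex}

From now on all manifolds have dimension $n$, and $s:=(-1)^{n+1}$. Let
$\Lt(X)$ be the Hilbert space of square-integrable complex forms on $X$. The
operator $d$ has domain $\{u\in\Lt(X): du\in\Lt(X)\}$, with $du$ taken as a
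distribution. The \textbf{chirality operator} is $\tau=c_p\star$ on $p$-forms,
where $c_p=i^{\,p(p-1)+2np+\lceil n/2\rceil}$. It is a self-adjoint involution,
and
\begin{equation}\label{tau}
\tau d\tau=s\,d^*,\qquad
\langle u,\tau v\rangle=c_p\int_Xu\wedge\bar v
\quad(\deg u=p,\ \deg v=n-p).
\end{equation}
We use the following standard facts.
\begin{itemize}
\item By completeness, $d$ is the closure of its restriction to compactly
supported smooth forms, so the first identity in \eqref{tau} includes the
domains. The operator $Q=Q_X:=d+d^*$ is self-adjoint on $\dom d\cap\dom d^*$,
and $Q^2=dd^*+d^*d$. Bounded even functions of $Q$ preserve the degree and
commute with $d$ and $\tau$ \cite{Ga,BL}.
\item The operator $e^{itQ}$ enlarges supports by at most $|t|$ \cite{Ch}.
\item By bounded geometry, the Sobolev and elliptic estimates are uniform:
a form $u\in\bigcap_j\dom Q^j$ is smooth and
$\sup_X|u|\le C\sum_{j=0}^n\|Q^ju\|$ \cite{Sh}.
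\end{itemize}

\begin{defn}
A \textbf{chain map} is a bounded degree-preserving operator
$A:\Lt(Y)\to\Lt(X)$ which maps $\dom d$ into $\dom d$ and commutes with $d$.
Two chain maps are \textbf{homotopic}, written $A\simeq A'$, if
$A-A'=dK+Kd$ on $\dom d$ for a bounded operator $K$ which maps $\dom d$ into
$\dom d$. We put $A^\dagger:=\tau_YA^*\tau_X$.
\end{defn}

Homotopy is an equivalence relation compatible with composition. It is also
compatible with $\dagger$. Indeed, pairing with $v\in\dom d^*$ shows that
$A^*$ and $K^*$ preserve $\dom d^*$, that $A^*$ commutes with $d^*$, and that
$(A-A')^*=d^*K^*+K^*d^*$. Conjugating by $\tau$, we see that $A^\dagger$ is a
chain map and that $sK^\dagger$ is a homotopy between $A^\dagger$ and
$A'^\dagger$.

\subsection{The operator $T_f$}

Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ and with Fourier
transform supported in $[-\frac12,\frac12]$. Put $\Phi=\Phi_Y:=\phi(Q_Y)$.
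This is a self-adjoint chain map which commutes with $\tau$, takes values in
smooth forms, and enlarges supports by at most $\frac12$.

\begin{lem}\label{Phi}
We have $\Phi\simeq1$. Moreover there is a constant $C$ such that, for all
$u\in\Lt(Y)$ and $y\in Y$,
\begin{equation}\label{mean}
|\Phi u(y)|^2\le C\int_{B_1(y)}|u|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $1-\phi(x)=x^2\psi(x)$. The function $\psi$ is even and
$(1+x^2)\psi(x)$ is bounded. So $K=d^*\psi(Q)$ is bounded with values in
$\dom d$, and $dK+Kd=Q^2\psi(Q)=1-\Phi$.

Each $Q^j\Phi$ is bounded, so $|\Phi u(y)|^2\le C\|u\|^2$. The left side does
not change if $u$ is set to zero outside $B_1(y)$. This gives \eqref{mean}.
\end{proof}

\begin{defn}
For a uniformly proper Lipschitz map $a:X\to Y$ and $u\in\Lt(Y)$ we put
\begin{equation}
T_au:=a^*(\Phi_Yu).
\end{equation}
\end{defn}

\begin{prop}\label{T}
The operator $T_a:\Lt(Y)\to\Lt(X)$ is a chain map. If two uniformly proper
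Lipschitz maps $a$ and $b$ are Lipschitz-homotopic, then $T_a\simeq T_b$.
\end{prop}

\begin{proof}
By \eqref{mean} and Fubini's theorem,
\begin{equation}\label{fubini}
\int_X|\Phi u(a(x))|^2dx\le C\int_Y|u(y)|^2\vol\big(a^{-1}(B_1(y))\big)\,dy .
\end{equation}
The volumes are uniformly bounded because $a$ is uniformly proper. So $T_a$
is bounded, and it is a chain map by point 1 of Lemma \ref{calculus}.

Let $h$ be a homotopy from $a$ to $b$ with Lipschitz constant $L$. Then
$h_t^{-1}(B_1(y))\subseteq a^{-1}(B_{1+L}(y))$, so \eqref{fubini} for $h_t$
gives a bound independent of $t$. Since
\[
|I_h\Phi u(x)|^2\le C\int_0^1|\Phi u(h_t(x))|^2dt ,
\]
the operator $K=I_h\Phi$ is bounded. By point 2 of Lemma \ref{calculus},
$dKu=T_bu-T_au-Kdu\in\Lt(X)$ for every $u\in\dom d$.
\end{proof}

\begin{lem}\label{identity}
Let $f:M\to N$ and $a:N\to Y$ be uniformly proper Lipschitz maps, with
$\deg f=1$. Then
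\begin{equation}\label{key}
T_f^\dagger\,T_{af}=\Phi_N\,T_a .
\end{equation}
\end{lem}

\begin{proof}
Let $u\in\Lt(Y)$ be a $p$-form and let $v$ be a compactly supported smooth
$(n-p)$-form on $N$. Apply point 3 of Lemma \ref{calculus} to the map
$(a,\id):N\to Y\times N$ and to the exterior product of $\Phi u$ and
$\overline{\Phi v}$. Together with \eqref{tau}, this gives
\begin{align*}
\langle T_f^\dagger T_{af}u,\tau v\rangle
=\langle T_{af}u,\tau T_fv\rangle
&=c_p\int_M(af)^*\Phi u\wedge f^*\overline{\Phi v}\\
&=c_p\int_Na^*\Phi u\wedge\overline{\Phi v}
=\langle T_au,\tau\Phi v\rangle=\langle\Phi T_au,\tau v\rangle .
\end{align*}
The forms $\tau v$ are dense in the square-integrable $p$-forms.
\end{proof}

\subsection{Invariance of $L^2$-cohomology}

\begin{prop}\label{unitary}
If $f:M\to N$ is a Lipschitz-homotopy equivalence which preserves the
orientations, then $T_f^\dagger T_f\simeq1$ and $T_fT_f^\dagger\simeq1$.
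\end{prop}

\begin{proof}
Let $g$ be a Lipschitz-homotopy inverse of $f$. Formula \eqref{key} with
$a=\id$ gives $T_f^\dagger T_f=\Phi_N^2\simeq1$, and in the same way
$T_g^\dagger T_g\simeq1$. Since $T_{gf}\simeq T_{\id}=\Phi_M\simeq1$, formula
\eqref{key} with $a=g$ gives
\[
T_f^\dagger\simeq T_f^\dagger T_{gf}=\Phi_NT_g\simeq T_g .
\]
Hence $T_f\simeq T_g^\dagger$ and
$T_fT_f^\dagger\simeq T_g^\dagger T_g\simeq1$.
\end{proof}

\begin{cor}
For every Lipschitz-homotopy equivalence $f$, the operator $T_f$ induces
isomorphisms in unreduced and in reduced $L^2$-cohomology.
\end{cor}

\begin{proof}
Chain maps act on $\ker d/\operatorname{im}d$ and on
$\ker d/\overline{\operatorname{im}d}$, and homotopic ones act in the same way.
Reverse the orientation of $M$ if necessary and apply Proposition
\ref{unitary}.
\end{proof}

\section{The Roe index}

\subsection{Roe algebras and the index of the signature operator}\label{roe}

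We recall the definitions and their formal properties from \cite{HR,Ro,WY}.
Let $\Gamma$ act on $X$ freely and properly discontinuously by
orientation-preserving isometries. An \textbf{$(X,\Gamma)$-module} is a Hilbert
space $H$ with a nondegenerate representation of $C_0(X)$ and a compatible
unitary representation of $\Gamma$. A bounded operator $A$ between modules has
\textbf{finite propagation} if there is an $r$ such that $\eta A\eta'=0$
whenever the supports of $\eta,\eta'\in C_0(X)$ are more than $r$ apart.

\begin{defn}
Consider the $\Gamma$-equivariant operators $A$ of finite propagation on $H$.
The \textbf{structure algebra} $D^*(X,H)^\Gamma$ is the norm closure of those
with $[A,\eta]$ compact for all $\eta\in C_0(X)$. The \textbf{Roe algebra}
$C^*(X,H)^\Gamma$ is the norm closure of those with $A\eta$ and $\eta A$
compact for all $\eta$. We omit $H$ when $H=\Lt(X)$.
\end{defn}

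Multiplication by any equivariant operator $P$ of finite propagation preserves
the Roe algebra, because for $\eta\in C_c(X)$ there is an $\eta'\in C_c(X)$ with
$\eta P=\eta P\eta'$ and $P\eta=\eta'P\eta$. In particular the Roe algebra is
an ideal of the structure algebra. Let $\partial$ be the associated connecting
homomorphism.

Let $F\in D^*(X,H)^\Gamma$ be self-adjoint with $F^2-1\in C^*(X,H)^\Gamma$. If
$n$ is even, suppose also that $F$ anticommutes with a given grading $\tau$ of
the module, and let $F_+:H^+\to H^-$ be its restriction. Then
\begin{equation}
\Ind F:=\begin{cases}\partial[\frac12(1+F)]&\text{if $n$ is odd,}\\
\partial[F_+]&\text{if $n$ is even}\end{cases}
\end{equation}
is a class in $K_n(C^*(X,H)^\Gamma)$. In the even case $F_+$ is unitary modulo
the Roe algebra, and is regarded as a $K_1$-class after the usual
stabilization. The following properties come from the naturality and exactness
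of the $K$-theory sequence.
\begin{itemize}
\item[(I1)] $\Ind F$ depends only on $F$ modulo the Roe algebra, and it
vanishes if $F^2=1$.
\item[(I2)] $\Ind$ is natural for homomorphisms of pairs (algebra, ideal) and
additive on direct sums. It changes sign when $F$ is replaced by $-F$ and, in
the even case, $\tau$ by $-\tau$ at the same time.
\end{itemize}

\begin{defn}
The \textbf{signature operator} is $D_X:=Q_X$, graded by $\tau$, if $n$ is
even, and $D_X:=\tau Q_X=\tau d+d\tau$ if $n$ is odd. Its \textbf{Roe index}
is
\begin{equation}
\IndR(D_X):=\Ind\chi(D_X)\in K_n(C^*(X)^\Gamma),\qquad
\chi:=\tfrac2\pi\arctan .
\end{equation}
\end{defn}

This makes sense because $\chi(D_X)\in D^*(X)^\Gamma$ and
$\psi(D_X)\in C^*(X)^\Gamma$ for every $\psi\in C_0(\mathbb R)$
\cite{HR,Ro}. By (I1), any other chopping function gives the same class.

Let $f:M\to N$ be equivariant, proper and Lipschitz. We make $\Lt(M)$ an
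$(N,\Gamma)$-module by letting $\eta$ act as $\eta\circ f$. An equivariant
isometry $V:\Lt(M)\to\Lt(N)\otimes\ell^2(\mathbb N)$ \textbf{covers} $f$ if it
has finite propagation as a map of $(N,\Gamma)$-modules. Such isometries
exist, and the homomorphisms $\Ad_V(A)=VAV^*$ all induce the same map
\begin{equation}
f_\star:K_n(C^*(M)^\Gamma)\longrightarrow K_n(C^*(N)^\Gamma).
\end{equation}
Here the $K$-theories of the Roe algebras of $\Lt(N)$ and of
$\Lt(N)\otimes\ell^2(\mathbb N)$ are identified by the isometry
$v\mapsto v\otimes e_0$.

\subsection{An invertible perturbation}\label{pert}

Let $f:M\to N$ be a Lipschitz-homotopy equivalence which preserves the
orientations. On $H:=\Lt(M)\oplus\Lt(N)$ consider
\begin{equation}
d:=\begin{bmatrix}d_M&0\\0&-d_N\end{bmatrix},\qquad
\tau:=\begin{bmatrix}\tau_M&0\\0&s\,\tau_N\end{bmatrix},\qquad
E:=\begin{bmatrix}0&T_f\\T_f^\dagger&0\end{bmatrix}.
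\end{equation}
The operators $T_f$ and $T_f^\dagger$ are chain maps and
$E^2=T_fT_f^\dagger\oplus T_f^\dagger T_f$. So Proposition \ref{unitary} gives a
bounded operator $K$ such that $E$ and $K$ preserve $\dom d$ and
\begin{equation}\label{E}
dE+Ed=0,\qquad 1-E^2=dK+Kd .
\end{equation}
For $\eps\ge0$ define, on $\dom d\cap\dom d^*$, the self-adjoint operator
\begin{equation}
Q_\eps:=d+d^*+\eps(E+E^*)
=\begin{bmatrix}Q_M&\eps S\\ \eps S^*&-Q_N\end{bmatrix},
\qquad S:=T_f+\tau_MT_f\tau_N .
\end{equation}
Since $\tau_MS\tau_N=S$ and $\tau_XQ_X\tau_X=sQ_X$, we have
\begin{equation}\label{sym}
\tau Q_\eps\tau=s\,Q_\eps .
\end{equation}

\begin{defn}
The \textbf{perturbed signature operator} is $D_\eps:=Q_\eps$ if $n$ is even
and $D_\eps:=\tau Q_\eps$ if $n$ is odd.
\end{defn}

By \eqref{sym}, $D_\eps$ is self-adjoint, and it anticommutes with $\tau$ if
$n$ is even. In both cases $D_0=D_M\oplus(-D_N)$.

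\begin{prop}\label{invertible}
For all sufficiently small $\eps>0$ the operator $D_\eps$ has a bounded
inverse.
\end{prop}

\begin{proof}
It is enough to bound the self-adjoint operator $Q_\eps$ from below. Put
$\delta=d+\eps E$. Then $Q_\eps=\delta+\delta^*$, the operator $\delta$
preserves $\dom d$, and $\delta^2=\eps^2E^2$ by \eqref{E}. Let
$u\in\dom d\cap\dom d^*$ be a unit vector, and put $a=\|\delta u\|$,
$b=\|\delta^*u\|$ and $k=\|K\|$. Then
\[
\|Q_\eps u\|^2=a^2+b^2+2\re\langle\delta^2u,u\rangle
=a^2+b^2+2\eps^2\re\langle E^2u,u\rangle .
\]
The second identity in \eqref{E} gives
\[
\re\langle E^2u,u\rangle\ge1-k\big(\|d^*u\|+\|du\|\big)
\ge1-k\big(a+b+2\eps\|E\|\big).
\]
Since $x^2-2\eps^2kx\ge-\eps^4k^2$ for $x=a$ and $x=b$, we obtain
\begin{equation}\label{gap}
\|Q_\eps u\|^2\ge2\eps^2\big(1-2\eps k\|E\|-\eps^2k^2\big).
\end{equation}
The right side is positive for small $\eps>0$.
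\end{proof}

\subsection{The perturbation modulo the Roe algebra}

Suppose now that $\Gamma$ acts on $M$ and $N$ as in Subsection \ref{roe} and
that $f$ is equivariant. Then $H$ is an $(N,\Gamma)$-module. Put
$\mathcal D:=D^*(N,H)^\Gamma$ and $\mathcal C:=C^*(N,H)^\Gamma$. Since $f$ is
proper and Lipschitz, extension of operators by zero gives homomorphisms
\begin{equation}
j_X:\big(D^*(X)^\Gamma,C^*(X)^\Gamma\big)\longrightarrow(\mathcal D,\mathcal C),
\qquad X=M,N .
\end{equation}
In particular $\chi(D_0)\in\mathcal D$, and the resolvents
$(D_0\pm i\lambda)^{-1}$, $\lambda>0$, lie in $\mathcal C$. The next lemma is a
case of a known principle (compare \cite[\S5]{HR1}). We include its proof.

\begin{lem}\label{congruent}
For small $\eps$ we have $\chi(D_\eps)-\chi(D_0)\in\mathcal C$.
\end{lem}

\begin{proof}
The operator $T_f$ is equivariant. It has finite propagation, because
$f(\supp T_fu)\subseteq\supp\Phi u$. Hence the bounded operator
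$P:=D_\eps-D_0$ is equivariant and has finite propagation, so
$P\mathcal C\subseteq\mathcal C$. Take $\eps$ so small that $\|P\|<1$. For
$\lambda\ge1$ and $R=(D_0\pm i\lambda)^{-1}$, the Neumann series gives
\[
(D_\eps\pm i\lambda)^{-1}-R=\sum_{m\ge1}R(-PR)^m\in\mathcal C .
\]
This difference is continuous in $\lambda$ and, by the resolvent identity, its
norm is at most $\|P\|\lambda^{-2}$. Now
$\chi(x)=\frac1\pi\int_1^\infty\big((x+i\lambda)^{-1}+(x-i\lambda)^{-1}\big)
d\lambda$, with uniformly bounded partial integrals. The spectral theorem
therefore gives
\begin{equation}\label{integral}
\chi(D_\eps)-\chi(D_0)=\frac1\pi\sum_\pm\int_1^\infty
\big((D_\eps\pm i\lambda)^{-1}-(D_0\pm i\lambda)^{-1}\big)\,d\lambda ,
\end{equation}
and these integrals converge in the norm of $\mathcal C$.
\end{proof}

\subsection{Invariance of the Roe index}

\begin{thm}\label{thm}
Let $M$ and $N$ be connected oriented Riemannian manifolds of bounded
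geometry, on which a group $\Gamma$ acts freely and properly discontinuously by
orientation-preserving isometries. Let $f:M\to N$ be a $\Gamma$-equivariant
Lipschitz-homotopy equivalence which preserves the orientations. Then
\begin{equation}
f_\star(\IndR(D_M))=\IndR(D_N)\qquad\text{in }K_n(C^*(N)^\Gamma).
\end{equation}
\end{thm}

\begin{proof}
Fix $\eps>0$ so small that Proposition \ref{invertible} and Lemma
\ref{congruent} apply. Then $G:=\chi(D_\eps)$ is an invertible self-adjoint
element of $\mathcal D$, congruent to $\chi(D_0)$ modulo $\mathcal C$. If $n$
is even it anticommutes with $\tau$, since $\chi$ is odd. As $G^2\equiv1$
modulo $\mathcal C$, the involution $F:=G|G|^{-1}$ has the same properties. By
(I1) and (I2), in $K_n(\mathcal C)$,
\begin{equation}\label{zero}
0=\Ind F=\Ind\chi(D_0)=j_{M\star}\IndR(D_M)-j_{N\star}\IndR(D_N).
\end{equation}

Let $V$ cover $f$. After composing it with the shift of $\ell^2(\mathbb N)$, we
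may assume that its range is orthogonal to $\Lt(N)\otimes e_0$. Then
\[
W:H\longrightarrow\Lt(N)\otimes\ell^2(\mathbb N),\qquad
W(u,v):=Vu+v\otimes e_0,
\]
is an equivariant isometry of finite propagation. So $\Ad_W$ induces a map
$K_n(\mathcal C)\to K_n(C^*(N)^\Gamma)$. The homomorphism
$\Ad_W\circ j_M=\Ad_V$ induces $f_\star$, and $\Ad_W\circ j_N$ induces the
identity. Applying $\Ad_W$ to \eqref{zero} completes the proof.
\end{proof}

\begin{rem}
The actions considered in \cite{Sp1} are free and \emph{uniformly} properly
discontinuous, so Theorem \ref{thm} contains the theorem stated there. We did
not use this uniformity. Nor did we use equivariance of the homotopy inverse
or of the homotopies, since $K$ enters only through its norm in \eqref{gap}.
\end{rem}

\begin{rem}
For odd $n$ we have followed \cite{Sp1} and let $D_X$ act on all forms. The
theorem also holds for its restriction to forms of even degree. Indeed
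$u\mapsto(u+\tau u)/\sqrt2$ identifies this restriction with the restriction to
$\ker(\tau-1)$. By \eqref{sym}, $D_\eps$ commutes with
$\tau=\tau_M\oplus\tau_N$, so the proof applies on that subspace.
\end{rem}

\begin{rem}
The involution $F$ plays the role of the operator that defines the
$\rho$-class in \cite{Sp1}, and it is stable in the same way. Let $f_0$ and
$f_1$ be Lipschitz-homotopic maps as in Theorem \ref{thm}. They are at bounded
distance, so they give the same algebra $\mathcal C$. Replace $T_f$ by
$(1-t)T_{f_0}+tT_{f_1}$. By Proposition \ref{T}, the identities \eqref{E} hold
with $E$ and $K$ bounded uniformly in $t\in[0,1]$, so one $\eps$ works for all
$t$. Formula \eqref{integral} then yields a norm-continuous path of involutions
in $\chi(D_0)+\mathcal C$ joining those of $f_0$ and $f_1$. We do not claim
here that the resulting secondary class equals the one in \cite{Sp1}.
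\end{rem}

\end{document}
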